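\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tod}{\stackrel{d}{\longrightarrow}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{A short derivation of the asymptotic distribution of V-statistics from weighted empirical processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Beutner and Z\"ahle (\emph{Bernoulli} \textbf{18} (2012) 803--822) deduces the limit law of a V-statistic with unbounded kernel from weak convergence of a weighted empirical process. We give a short proof that needs neither quasi-Hadamard differentiability nor a delta method. One integration by parts turns the degenerate part of the statistic into a random linear functional of the empirical process, and it suffices to test this functional on fixed functions. For the empirical distribution function we obtain the theorem exactly as published. For general estimators the published statement is false, as we show by an example. We prove it under a weaker form of the conditions that the original proof uses tacitly, and we show that the continuity condition involved is sharp.
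\end{abstract}

\section{Introduction}\label{sec:intro}

Let $g\colon\R^2\to\R$ be a Borel function. To each distribution function (d.f.) $F$ under which $g$ is integrable it assigns the number
\begin{equation}\label{eq:U}
U(F):=\iint g(x,y)\,\dd F(x)\,\dd F(y).
\end{equation}
Suppose that $X_1,X_2,\ldots$ are possibly dependent random variables with common d.f.\ $F$, and that $F_n$ is an estimator of $F$, such as the empirical d.f.\ $\hat F_n$ of $X_1,\ldots,X_n$. The limit theory of the V-statistic $U(F_n)$ and of the associated U-statistic goes back to von Mises \cite{vM} and Hoeffding \cite{H}. For dependent data, the main task is to show that the degenerate part of the statistic is negligible.

Beutner and Z\"ahle \cite[Theorem 2.3]{BZ12} obtain the limit law of $\sqrt n(U(F_n)-U(F))$ from a single probabilistic input, the weak convergence of $B_n:=\sqrt n(F_n-F)$ in a weighted sup-norm. They prove a weighted Helly--Bray theorem, use it to establish quasi-Hadamard differentiability of $U$, and then apply the modified functional delta method of \cite{BZ10}. In \cite{BZ14} they found a more direct route, through integration by parts in both variables. That route requires $g$ to generate a signed measure on the plane, and so it does not recover the earlier theorem; see Example~\ref{ex:kernels}.

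In this article we integrate by parts in one variable and write the degenerate part as $R_n(B_n)$, where $R_n$ is a random linear functional whose norm is bounded in probability. For a \emph{fixed} function $v$, the convergence $R_n(v)\to0$ is just a weak law of large numbers. With high probability $B_n$ is close to one of finitely many fixed functions, and hence $R_n(B_n)\to0$. Apart from elementary integration theory, only the portmanteau theorem and Slutsky's lemma are used.

The statement itself needs a correction. The hypotheses in \cite{BZ12} do not make $g$ regular in its second variable, and \emph{Theorem 2.3 of \cite{BZ12} is false in the generality in which it is printed}. It fails for a bounded kernel and the empirical d.f.\ of slightly rounded i.i.d.\ data (Example~\ref{ex:counter}). We prove it with no additional hypothesis when $F_n=\hat F_n$. For arbitrary $F_n$ we prove it under a condition that is implied by what the proof in \cite{BZ12} uses without assuming it (Remark~\ref{rem:compare}). All applications given in \cite{BZ12} are covered.

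Several ingredients are known. The decomposition of the statistic is von Mises'. The integration by parts and the resulting norm bound appear in the proof of Lemma 4.1 in \cite{BZ12}, and Remark 2.6 there points out that a direct treatment of the degenerate part would suffice. For related uses of integration by parts, see \cite{BZ23,DRW,RW}. Replacing a varying integrand by a fixed one is familiar from the treatment of the Wilcoxon functional in \cite{G} and \cite[Section 3.9]{vdVW}, and passing from pointwise convergence to finite nets is a standard equicontinuity argument. The gain here comes from applying it directly to the random functionals $R_n$. Each direction $v$ then only requires convergence in probability along the given estimator, which can hold even when $U$ is not differentiable.

Section~\ref{sec:main} contains the theorem and its proof, and Section~\ref{sec:examples} discusses kernels and estimators to which it applies. The one lemma needed in the proof is established in Section~\ref{sec:lln}. The Appendix gives the counterexample and the sharpness result; the proof does not depend on it.

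\section{Main result}\label{sec:main}

For $\lambda\in\R$ put $\phi_\lambda(x):=(1+|x|)^\lambda$ and $\|v\|_\lambda:=\sup_{x\in\R}|v(x)|\phi_\lambda(x)$. From now on we fix $\lambda>\lambda'\ge0$. Let $\D_\lambda$ be the space of c\`adl\`ag functions $v$ with $\|v\|_\lambda<\infty$, equipped with this norm and with the $\sigma$-algebra generated by the evaluations. Convergence in distribution in $\D_\lambda$ is meant as in \cite[Chapter IV]{P}: $B_n\tod B^\circ$ if $f(B_n)\tod f(B^\circ)$ for every continuous and measurable $f\colon\D_\lambda\to\R$. The continuous functions $v$ with $v(x)\phi_\lambda(x)\to0$ as $|x|\to\infty$ form a subspace $\C^0_\lambda$, which is isometric to $C_0(\R)$ and hence separable.

Let $\HH$ be the space of right-continuous functions $h$ of locally bounded variation such that
\[
\|h\|_{-\lambda'}<\infty\qquad\text{and}\qquad [h]:=\int\phi_{-\lambda}\,|\dd h|<\infty,
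\]
where $|\dd h|$ is the total variation measure. Since $\lambda>\lambda'$, it contains $\phi_{\lambda'}$. For $v\in\D_\lambda$ and $h\in\HH$ we write
\begin{equation}\label{eq:pair}
\langle v,h\rangle:=-\int v(x-)\,\dd h(x),\qquad\text{so that}\qquad|\langle v,h\rangle|\le\|v\|_\lambda\,[h].
\end{equation}

\begin{assumption}\label{ass}
There is a constant $C$ for which the following hold.
\begin{enumerate}
\item[(a)] For every $y$, the function $g_y:=g(\cdot,y)$ belongs to $\HH$, and $[g_y]\le C\phi_{\lambda'}(y)$.
\item[(b)] For every $x$ we have $\int(|g(x,y)|+|g(y,x)|)\,\dd F(y)\le C\phi_{\lambda'}(x)$. The functions $g_{1,F}:=\int g(\cdot,y)\,\dd F(y)$ and $g_{2,F}:=\int g(x,\cdot)\,\dd F(x)$ belong to $\HH$.
\item[(c)] $F$ is a continuous d.f., and $\int\phi_{\lambda'}\,\dd F$ and $\iint|g|\,\dd F\,\dd F$ are finite.
\item[(d)] Each $F_n$ is a random d.f., and $\int\phi_{\lambda'}\,\dd F_n$ and $\iint|g|\,\dd F_n\,\dd F_n$ are finite.
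\item[(e)] The processes $B_n=\sqrt n(F_n-F)$ are random elements of $\D_\lambda$, and $B_n\tod B^\circ$ for a random element $B^\circ$ of $\D_\lambda$ with continuous paths.
\end{enumerate}
\end{assumption}

This is Assumption 2.1 of \cite{BZ12}, less a few requirements that we do not need. (There $F_n$ is allowed to have mass less than one, but (e) excludes this.) For $v\in\D_\lambda$ define
\[
\dot U_F(v):=\langle v,g_{1,F}+g_{2,F}\rangle\qquad\text{and}\qquad Tv(y):=\langle v,g_y\rangle .
\]
By \eqref{eq:pair}, the linear functional $\dot U_F$ is continuous, and
\begin{equation}\label{eq:T}
|Tv|\le C\|v\|_\lambda\,\phi_{\lambda'} .
\end{equation}
Both $v\mapsto\dot U_F(v)$ and $y\mapsto Tv(y)$ are measurable, because by dominated convergence $\langle v,h\rangle$ is the limit of the sums $-\sum_{|j|\le k^2}v(\frac jk)\big(h(\frac{j+1}k)-h(\frac jk)\big)$ as $k\to\infty$.

\begin{theorem}\label{thm}
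Let Assumption~\ref{ass} hold, and suppose that at least one of the following is true:
\begin{enumerate}
\item[\textup{(i)}] $F_n=\hat F_n$ for all $n$;
\item[\textup{(ii)}] $B^\circ$ lies almost surely in a separable set $S\subset\D_\lambda$ such that $Tv$ is $F$-a.e.\ continuous for each $v\in S$.
\end{enumerate}
Then
\begin{equation}\label{eq:clt}
\sqrt n\big(U(F_n)-U(F)\big)\tod\dot U_F(B^\circ)=-\int B^\circ\,\dd g_{1,F}-\int B^\circ\,\dd g_{2,F}.
\end{equation}
\end{theorem}

\begin{proof}
\emph{Step 1: an identity.} For $h\in\HH$, integration by parts on a bounded interval gives
\[
\int_{(s,t]}h\,\dd B_n=h(t)B_n(t)-h(s)B_n(s)-\int_{(s,t]}B_n(x-)\,\dd h(x).
\]
Let $s\to-\infty$ and $t\to\infty$. Both integrals converge absolutely, by (c), (d) and \eqref{eq:pair}. The boundary terms vanish because $hB_n=O(\phi_{\lambda'-\lambda})$. Hence
\begin{equation}\label{eq:parts}
\sqrt n\int h\,\dd(F_n-F)=\langle B_n,h\rangle,\qquad h\in\HH.
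\end{equation}
By (b)--(d), $g$ is integrable under all four products of $\dd F$ and $\dd F_n$, so Fubini's theorem yields
\[
U(F_n)-U(F)=\int(g_{1,F}+g_{2,F})\,\dd(F_n-F)+\int\Big(\int g_y\,\dd(F_n-F)\Big)\dd(F_n-F)(y).
\]
Applying \eqref{eq:parts} to $g_{1,F}+g_{2,F}$ and to $g_y$, we arrive at
\begin{equation}\label{eq:identity}
\sqrt n\big(U(F_n)-U(F)\big)=\dot U_F(B_n)+R_n(B_n),\qquad R_n(v):=\int Tv\,\dd(F_n-F).
\end{equation}
By (e), $\dot U_F(B_n)\tod\dot U_F(B^\circ)$. It remains to show that $R_n(B_n)\to0$ in probability.

\emph{Step 2: fixed directions.} In case (i) we take $S:=\C^0_\lambda$, which contains $B^\circ$ almost surely. To see this, consider the continuous and measurable functional $\tau(v):=\limsup_{|x|\to\infty}|v(x)|\phi_\lambda(x)$. Since $\hat F_n=\one_{[0,\infty)}$ outside a bounded interval, $\tau(B_n)=c\sqrt n$ for a constant $c$. So $\tau(B_n)\tod\tau(B^\circ)$ forces $c=0$ and $\tau(B^\circ)=0$ almost surely.

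In both cases $R_n$ is linear, and \eqref{eq:T} gives
\begin{equation}\label{eq:norm}
|R_n(v)|\le M_n\|v\|_\lambda,\qquad M_n:=C\int\phi_{\lambda'}\,\dd(F_n+F).
\end{equation}
The weak law of Lemma~\ref{lem} below, applied to $\phi_{\lambda'}$ and to $Tv$, shows that in probability
\begin{equation}\label{eq:fixed}
M_n\to M:=2C\int\phi_{\lambda'}\,\dd F\qquad\text{and}\qquad R_n(v)\to0\quad\text{for each }v\in S.
\end{equation}

\emph{Step 3: the random direction.} Let $v_1,v_2,\ldots$ be a dense sequence in $S$ and put $\delta_k(v):=\min_{j\le k}\|v-v_j\|_\lambda$. This functional is continuous, and it is measurable since the norm is a supremum over the rationals. By \eqref{eq:norm},
\[
|R_n(B_n)|\le\max_{j\le k}|R_n(v_j)|+M_n\,\delta_k(B_n).
\]
By \eqref{eq:fixed}, (e) and Slutsky's lemma, the right-hand side converges in distribution to $M\delta_k(B^\circ)$ as $n\to\infty$. Thus, for every $\varepsilon>0$,
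\[
\limsup_{n\to\infty}\pr\big[|R_n(B_n)|\ge\varepsilon\big]\le\pr\big[M\delta_k(B^\circ)\ge\varepsilon\big].
\]
This bound tends to $0$ as $k\to\infty$, because $\delta_k(B^\circ)\downarrow0$ almost surely.
\end{proof}

\begin{remark}\label{rem:compare}
Both parts of (ii) are used in the original proof. Separability enters when the delta method is invoked: the proof of Theorem 2.3 in \cite{BZ12} treats the space of continuous elements of $\D_\lambda$ as separable, which is correct if that space is read as $\C^0_\lambda$. Continuity enters in the proof of Lemma 4.1 there. The term $S_{2,3}(n)$ is handled by applying Lemma B.2 of that paper to $Tv$, and this requires $Tv$ to be c\`adl\`ag. A c\`adl\`ag function is $F$-a.e.\ continuous, since $F$ is continuous. So (ii) holds whenever the original argument applies.
\end{remark}

\begin{remark}
In case (i), if $\ex|g(X_1,X_1)|<\infty$, then \eqref{eq:clt} also holds for the U-statistic $U_n:=\frac1{n(n-1)}\sum_{i\ne j}g(X_i,X_j)$, as noted in \cite[Remark 2.5]{BZ12}. The reason is that $(n-1)(U_n-U(\hat F_n))=U(\hat F_n)-\frac1n\sum_ig(X_i,X_i)$ is bounded in probability.
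\end{remark}

\section{Examples}\label{sec:examples}

Assumption~\ref{ass} is verified for various kernels and dependence structures in \cite[Section 3]{BZ12}. We therefore discuss only conditions (i) and (ii), and take Assumption~\ref{ass} as given.

\subsection{Examples for $g$}

\begin{example}[Symmetric and separately regular kernels]
Suppose that $g(x,\cdot)$ is $F$-a.e.\ continuous for every $x$. This holds for every symmetric kernel, since then $g(x,\cdot)=g_x$ has at most countably many discontinuities. Each $v\in\C^0_\lambda$ is a $\|\cdot\|_\lambda$-limit of linear combinations of indicators $\one_{[s,t)}$, and
\[
T\one_{[s,t)}=g(s,\cdot)-g(t,\cdot).
\]
By \eqref{eq:T}, $Tv$ is a locally uniform limit of $F$-a.e.\ continuous functions, and so is $F$-a.e.\ continuous. Thus (ii) holds for every estimator whose limit process has paths in $\C^0_\lambda$.
\end{example}

\begin{example}[Three classical kernels]\label{ex:kernels}
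For Gini's kernel $|x-y|$ with $\lambda'=1$, and for the variance kernel $\frac12(x-y)^2$ with $\lambda'=2$, we find
\[
Tv(y)=\int v(x)\operatorname{sign}(y-x)\,\dd x\qquad\text{and}\qquad Tv(y)=\int v(x)(y-x)\,\dd x,
\]
respectively. These functions are continuous for all $v\in\D_\lambda$.

The signed-rank kernel $\one_{\{x+y\ge0\}}$ satisfies (a) and (b) with $\lambda'=0$, and $Tv(y)=-v(-y)$ for continuous $v$. Its increment over every square $(s,t]\times(-t,-s]$ equals $-1$. Its bivariate variation is therefore locally infinite, and the representation of \cite{BZ14} is not available for it.
\end{example}

\subsection{Examples for $F_n$}

\begin{example}[Empirical d.f.]
Case (i) puts no further condition on the kernel or on the dependence. It covers the independent, mixing, associated and other sequences in Examples 3.3 and 3.5--3.8 of \cite{BZ12}.
\end{example}

\begin{example}[Smoothed empirical d.f.]
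The proof uses (i) only through two facts: $B^\circ\in\C^0_\lambda$ almost surely, and condition \eqref{eq:mean} below. Both hold in Example 3.4 of \cite{BZ12}, where $F$ is Lipschitz and $\hat F_n$ is convolved with a Gaussian density of vanishing variance. The limit process there is the same as for $\hat F_n$. The density of $\ex F_n$ is the corresponding convolution of $F'$, which tends to $F'$ in $L^1$. So \eqref{eq:clt} holds in that example too, with no further condition on $g$.
\end{example}

\section{A weak law of large numbers for $F_n$}\label{sec:lln}

We now prove the lemma behind \eqref{eq:fixed}. From the proof of Theorem~\ref{thm} it uses only formula \eqref{eq:parts}.

\begin{lemma}\label{lem}
Let Assumption~\ref{ass} hold, and let $\psi$ be a Borel function with $|\psi|\le c\phi_{\lambda'}$ for a constant $c$. Suppose that $\psi$ is $F$-a.e.\ continuous, or that
\begin{equation}\label{eq:mean}
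\ex\int f\,\dd F_n\to\int f\,\dd F\qquad\text{for every bounded Borel function }f.
\end{equation}
Then $\int\psi\,\dd(F_n-F)\to0$ in probability.
\end{lemma}

For $F_n=\hat F_n$ the two sides of \eqref{eq:mean} are equal, because each $X_i$ has d.f.\ $F$.

\begin{proof}
Truncating $\psi$ at $\pm m$ changes it by at most $h_m:=(c\phi_{\lambda'}-m)^+\in\HH$. By \eqref{eq:parts} and (e), $\int h_m\,\dd(F_n+F)$ converges in probability to $2\int h_m\,\dd F$, which tends to $0$ as $m\to\infty$. So we may assume that $\psi$ is bounded.

If $\psi$ is $F$-a.e.\ continuous, the portmanteau theorem shows that the map $G\mapsto\int\psi\,\dd G$ on d.f.s is continuous at $F$ for the uniform distance. The claim follows, since $\sup_x|F_n(x)-F(x)|\to0$ in probability by (e).

Under \eqref{eq:mean}, given $\varepsilon>0$, choose a bounded continuous $\chi$ with $\int|\psi-\chi|\,\dd F\le\varepsilon$. The previous case applies to $\chi$, and $\limsup_n\ex|\int(\psi-\chi)\,\dd(F_n-F)|\le2\varepsilon$. Markov's inequality completes the proof.
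\end{proof}

\appendix
\section{The need for a continuity condition}

The following example satisfies Assumption 2.1 of \cite{BZ12} as printed, but not \eqref{eq:clt}.

\begin{example}\label{ex:counter}
Let $X_1,X_2,\ldots$ be i.i.d.\ and uniform on $[-1,1]$, and take $\lambda=1$ and $\lambda'=0$. Put $g(x,y):=a(x)b(y)$, where
\[
a(x):=\max\{-1,\min\{x,1\}\},\qquad
b(y):=\begin{cases}1,&y\ge0\text{ or }y\in\mathbb{Q},\\-1,&\text{otherwise.}\end{cases}
\]
Then $g_y=\pm a$, and $g_{1,F}=g_{2,F}=0$ because $\int a\,\dd F=\int b\,\dd F=0$. Moreover, $\int|g(\cdot,y)|\,\dd F(y)=|a|$ and $\int|g(x,\cdot)|\,\dd F(x)=\frac12$. So (a)--(c) hold, and $\dot U_F=0$.

Let $F_n$ be the empirical d.f.\ of the rounded observations $Y_{n,i}:=\lceil n^3X_i\rceil/n^3$, $i\le n$. Condition (d) is clear. With probability at least $1-1/n$, no two observations are rounded to the same value, and then $|F_n-\hat F_n|\le n^{-1}\one_{[-1,1]}$. Hence (e) follows from Donsker's theorem, with $B^\circ$ an $F$-Brownian bridge. But all the $Y_{n,i}$ are rational, so $\int b\,\dd F_n=1$ and
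\[
\sqrt n\big(U(F_n)-U(F)\big)=\frac1{\sqrt n}\sum_{i=1}^nY_{n,i}\tod N(0,\tfrac13),
\]
whereas \eqref{eq:clt} asserts that the limit is $0$.
\end{example}

For the unrounded data the limit is indeed $0$, by case (i) of Theorem~\ref{thm}. Thus two estimators with the same limit process lead to different limit laws. In particular, case (i) cannot be obtained from quasi-Hadamard differentiability of $U$.

Finally, we show that if nothing beyond (d) and (e) is known about the estimator, then $F$-a.e.\ continuity in (ii) cannot be weakened. This is visible already for non-random sequences.

\begin{proposition}
Let Assumption~\ref{ass} hold with non-random $F_n$ and $B^\circ=v$. If $Tv$ is not $F$-a.e.\ continuous, then \eqref{eq:clt} fails for some non-random sequence that satisfies Assumption~\ref{ass} with the same $g$, $F$ and $v$.
\end{proposition}

\begin{proof}
We write $G(A)$ for the mass of a set $A$ under a d.f.\ $G$. Choose $r,\delta>0$ such that $F(A)>0$, where $A$ is the set of points in $(-r,r)$ at which the oscillation of $Tv$ exceeds $\delta$. Since $B_n\to v$ uniformly and $v$ is uniformly continuous,
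\[
\eta_n:=\sup_{|x-x'|\le n^{-1/2}}|B_n(x)-B_n(x')|\to0 .
\]
Pick integers $N_n$ with $N_n/\sqrt n\to\infty$ and $N_n\eta_n/\sqrt n\to0$. Divide $(-r,r]$ into $N_n$ intervals $I=(s,t]$ of equal mass under $\dd F+\dd x$. For large $n$ their lengths are at most $n^{-1/2}$, so that $|F_n(I)-F(I)|\le\eta_n/\sqrt n$. Consequently,
\begin{equation}\label{eq:cells}
\max_IF_n(I)=o(n^{-1/2})\qquad\text{and}\qquad\sum_I|F_n(I)-F(I)|\to0 .
\end{equation}
In each $I$ whose interior meets $A$, choose points $y_I^+,y_I^-$ with $Tv(y_I^+)-Tv(y_I^-)>\delta$. Let $F_n^\pm$ arise from $F_n$ by moving the mass of each such $I$ to $y_I^\pm$.

By \eqref{eq:cells}, both sequences satisfy (e) with limit $v$. To check (d), note that (a) gives $|g(x,y)|\le|g(x',y)|+C\phi_\lambda(r)\phi_{\lambda'}(y)$ for $x,x'\in[-r,r]$. Averaging over $x'\in[-r,r]$ under $\dd F$ and using (b), we see that $|g(y_I^\pm,\cdot)|$ is bounded by a multiple of $\phi_{\lambda'}$. So is $|g(\cdot,y_I^\pm)|$, by (a). Thus the finitely many new atoms preserve (d).

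The selected intervals cover $A$ up to finitely many points, and $F$ is continuous. Now \eqref{eq:identity}, \eqref{eq:norm} and the convergence of $M_n$ rely only on Assumption~\ref{ass}. Together with \eqref{eq:cells} they give
\[
\sqrt n\big(U(F_n^+)-U(F_n^-)\big)=\int Tv\,\dd(F_n^+-F_n^-)+o(1)\ge\delta F(A)-o(1).
\]
Hence \eqref{eq:clt} cannot hold for both $(F_n^+)$ and $(F_n^-)$.
\end{proof}

\end{document}
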